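\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Reach}{\operatorname{Reach}}
\title[Uniform Local Amenability and Property A]{Uniform Local Amenability implies Property A under subexponential expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Elek proved that uniformly locally amenable graphs of bounded degree have Property A. We remove the degree bound. It suffices that the density of the graphs occurring as subdivisions with paths of length at most $r$ grows subexponentially in $r$. This is sharp: for every $b>1$ there is a counterexample in which the density is $O(b^r)$. The proof is quantitative, and for bounded degree it replaces an exponential loss in the hyperfiniteness parameter by a polynomial one. As applications, graphs with strongly sublinear separators have Property A, a conjecture of Dvo\v{r}\'ak on weighted separators holds, and a question of Manuilov has a positive answer.
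\end{abstract}
\maketitle

\section{Introduction}
We begin with the notions that appear in the statements. Graphs are simple and countable. They need not be connected, and \emph{no bound on the degrees is assumed}. Finite subgraphs are nonempty. Distances and diameters are measured in the ambient graph $G$ unless stated otherwise.

\subsection{Uniform Local Amenability}
For a finite graph $H$ and $U\subset V(H)$, let $\partial_H(U)$ be the set of vertices of $U$ having a neighbour in $V(H)\setminus U$.
\begin{defin}
A graph $G$ is {\bf uniformly locally amenable} if for every $\eps>0$ there is a $K$ such that each finite subgraph $H$ contains a nonempty vertex set $U$ with $|\partial_H(U)|\le\eps|U|$ and $|U|\le K$. It is {\bf weakly uniformly locally amenable} if the same holds with $\operatorname{diam}(U)\le K$ in place of $|U|\le K$.
\end{defin}
The first notion is the one in \cite{Elek}. It implies the second, since $U$ can be replaced by a suitable component of $H[U]$. The original metric condition of Brodzki, Niblo, \v{S}pakula, Willett and Wright \cite[Definition 2.2]{ULA} also implies the second: use it for $R=1$ and $F=V(H)$, and take the points of $F$ within distance $1$ of the set it provides.

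\subsection{Local Hyperfiniteness}
A family $\cB$ of subsets of $V(G)$ is \emph{hereditary} if it contains the singletons and is closed under taking subsets.
\begin{defin}
A graph $G$ is {\bf $(\delta,\cB)$-hyperfinite} if each finite subgraph $H$ has a set $X$ of at most $\delta|V(H)|$ vertices such that the vertex set of every component of $H-X$ belongs to $\cB$. It is {\bf locally hyperfinite} if for every $\delta>0$ this holds, for some $K$, with $\cB$ the family of sets of size at most $K$.
\end{defin}

\subsection{Property A}
The description of Property A by weighted hyperfiniteness \cite{Sako} already fails for stars of growing degree, so we use Yu's definition \cite{Yu}.
\begin{defin}
A metric space $X$ has {\bf Property A} if for all $R,\eps>0$ there are $S$ and nonempty finite sets $A_x\subset B(x,S)\times\N$, $x\in X$, such that $|A_x\triangle A_y|\le\eps|A_x\cap A_y|$ whenever $d(x,y)\le R$.
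\end{defin}
An \emph{$(\eps,S)$-map} on a graph assigns to each vertex $x$ a probability measure $\xi_x$ on $B(x,S)$, so that $\|\xi_x-\xi_y\|_1\le\eps$ for adjacent $x,y$. Normalizing the sets $A_x$ shows that a graph with Property A has, for every $\eps>0$, an $(\eps,S)$-map for some $S$.

\subsection{Topological Expansion}
An \emph{$r$-subdivision} of a finite graph $F$ is obtained by replacing its edges with internally disjoint paths of length at most $r$. Let $D_G(r)\in[1,\infty]$ be the least $D\ge1$ such that $|E(F)|\le D|V(F)|$ whenever $G$ contains an $r$-subdivision of $F$. Up to indexing, this is the topological grad of \cite{NO}.
\begin{defin}
A graph $G$ has {\bf subexponential topological expansion} if
$$\liminf_{r\to\infty}\frac{\log D_G(r)}{r}=0 .$$
\end{defin}
If the degrees are at most $d\ge 1$, then $D_G(r)\le d$ for all $r$. By Mader's theorem \cite{Mader}, $D_G$ is also bounded if $G$ excludes some finite graph as a topological minor. It is at most polynomial for graphs of polynomial expansion.

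\subsection{The main theorem}
Answering a question from \cite{ULA}, Elek \cite{Elek} showed that Uniform Local Amenability implies Property A for graphs of bounded degree. Elek and Tim\'ar \cite{ET} later gave a self-contained proof. Both proofs rest on a lemma of Romero, Wrochna and \v{Z}ivn\'y \cite[Lemma 8.1]{RWZ}, which uses the degree bound to discard the much lighter neighbours of a heavy vertex. We prove the following extension.

\begin{theorem}\label{main}
A graph of subexponential topological expansion has Property A if and only if it is weakly uniformly locally amenable. In particular, every uniformly locally amenable graph of subexponential topological expansion has Property A.
\end{theorem}

The growth condition cannot be relaxed to any exponential rate.

\begin{theorem}\label{sharp}
For every $b>1$ there is a connected, locally finite, uniformly locally amenable graph $G$ with $D_G(r)=O(b^r)$ that does not have Property A. Moreover, every subspace of $G$ of bounded geometry has Property A.
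\end{theorem}

The last assertion answers a question of Manuilov \cite{Man}, who asked for a metric space without Property A all of whose bounded geometry subspaces have it.

Theorem \ref{main} comes from a statement about a single scale. A partition \emph{cuts} an edge if its ends lie in different parts.

\begin{theorem}\label{quant}
Let $n\ge1$ be an integer, let $D_G(8n)\le D<\infty$, and put $\delta=2^{-34}n^{-8}D^{-1}$. Suppose that $G$ is $(\delta,\cB)$-hyperfinite for a hereditary family $\cB$. Then every finite subgraph $H$ has a random partition of its vertices such that
\begin{itemize}
\item each part lies in the $4n$-neighbourhood of a member of $\cB$;
\item each edge of $H$ is cut with probability at most $\sqrt{8\log(1/\delta)/n}$.
\end{itemize}
\end{theorem}

This is new even when the degrees are bounded by $d\ge2$. To reach error $\eps\le1/2$ we may take $n=O(\eps^{-2}\log(d/\eps))$, so hyperfiniteness is needed only at $\delta=(\eps/d)^{O(1)}$. The earlier argument needs $\delta=(\eps/d)^{\Theta(1/\eps)}$; see \cite[Proposition 2.3]{ET}. That argument preserves the component size $K$, whereas our parts have diameter at most $K+8n$ and size at most $Kd^{4n+1}$.

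A \emph{balanced separator} of an $N$-vertex graph is a vertex set whose removal leaves components of at most $2N/3$ vertices. A class has \emph{strongly sublinear separators} if its members have balanced separators of size $O(N^{1-\alpha})$ for a fixed $\alpha>0$. For classes closed under subgraphs, this is equivalent to polynomial expansion \cite{DN}.

\begin{corollary}\label{cor}
Let $\cC$ be a class of finite graphs that is closed under subgraphs and has strongly sublinear separators.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for $0<\eps\le1/2$, every $G\in\cC$ has a random partition into sets of diameter at most $\eps^{-C}$ that cuts each edge with probability at most $\eps$. Every graph whose finite subgraphs lie in $\cC$ has Property A.
\item[(b)] For every $t\ge1$ there is a $q$ with the following property. For all $G\in\cC$ and $\rho:V(G)\to[0,\infty)$, there is a balanced separator $X\cup Z$ of $G$ with $\rho(X)\le\rho(V(G))/t$ and $|Z|\le q$.
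\end{enumerate}
\end{corollary}

For proper minor-closed classes, partitions as in (a) go back to Klein, Plotkin and Rao \cite{KPR}. For bounded degree, fractional fragility of such classes was proved in \cite{Dv16}. Part (b) is Conjecture 1 of Dvo\v{r}\'ak \cite{Dv}, who proved it with $q$ growing like an arbitrary fixed iterate of $\log|V(G)|$.

Two related problems are not settled here. One is Dvo\v{r}\'ak's stronger conjecture that these classes are fractionally treewidth-fragile \cite{Dv16}, listed as open in \cite{Mun}. The other is whether the metric condition of \cite{ULA}, assumed for all $R$, implies Property A with no restriction on expansion. Theorem \ref{sharp} concerns the definition in \cite{Elek}.

\section{Uniform Local Amenability and Local Hyperfiniteness}
The first lemma is the peeling argument of \cite[Proposition 2.1]{Elek}.

\begin{lemma}\label{peel}
Let $\cB$ be hereditary. If each finite subgraph $H$ of $G$ contains a nonempty $U\in\cB$ with $|\partial_H(U)|\le\delta|U|$, then $G$ is $(\delta,\cB)$-hyperfinite.
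\end{lemma}
\begin{proof}
Put $H_1=H$. Choose such a set $U_i$ in $H_i$ and let $H_{i+1}=H_i-U_i$, until no vertex remains. The set $X=\bigcup_i\partial_{H_i}(U_i)$ has at most $\delta|V(H)|$ elements and meets every edge between different sets $U_i$.
\end{proof}

The next lemma takes over the role of the degree bound. It is a variant of closure arguments from the theory of sparse graphs \cite{Drange,Gaj}.

\begin{lemma}\label{closure}
Let $H$ be a finite graph with $D_H(2r)\le D$, and let $Y\subset V(H)$. There is a set $Z\subset V(H)\setminus Y$ with $|Z|\le2rD|Y|$ and the following property. For $a\notin Y\cup Z$, let $R(a)$ be the set of $y\in Y$ that can be reached from $a$ by a walk of length at most $r$ whose other vertices avoid $Y\cup Z$. Then $|R(a)|\le2D+1$, and there are at most $4^D|Y|+1$ distinct sets $R(a)$.
\end{lemma}
\begin{proof}
Take a maximal family of internally disjoint paths of length at most $2r$ that join distinct pairs of vertices of $Y$ and have no interior vertex in $Y$. Let $F$ be the graph on $Y$ formed by these pairs, and let $Z$ be the set of interior vertices. Every subgraph of $F$ has at most $D$ times as many edges as vertices. So $|Z|\le 2rD|Y|$, and $F$ is $\lfloor 2D\rfloor$-degenerate.

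Any two vertices of $R(a)$ are joined by a path of length at most $2r$ with interior outside $Y\cup Z$. By maximality they are adjacent in $F$. Thus $R(a)$ is a clique of $F$, possibly empty, and both bounds follow from degeneracy.
\end{proof}

The following converse to Lemma \ref{peel} is needed only for Theorem \ref{sharp}.

\begin{propo}\label{converse}
If $G$ is locally hyperfinite and $D_G(r)<\infty$ for all $r$, then $G$ is uniformly locally amenable.
\end{propo}
\begin{proof}
Fix $0<\eps<1$. Put $t=\lceil8D_G(1)/\eps\rceil$ and $\eta_1=1/16$. Given $\eta_i$, let $K_i$ be the component bound for $\eta_i$, and put $D_i=D_G(2K_i)$ and $Q_i=\lceil2(2D_i+1)/\eps\rceil$. Then choose $0<\eta_{i+1}\le\eta_i/2$ with
$$2\eta_{i+1}(2K_i^2D_i+4^{D_i}Q_i)\le1/8 .$$

Let $H$ be a subgraph with $N$ vertices. We may assume $N\ge4\max_{i\le t}Q_i$, since otherwise $U=V(H)$ works. For $i\le t+1$ choose $X_i$ with $|X_i|\le\eta_iN$ such that the components of $H-X_i$ have at most $K_i$ vertices. Put $Y_i=X_i\cup\dots\cup X_{t+1}$, so that $|Y_i|\le2\eta_iN\le N/8$. The sets $Y_i\setminus Y_{i+1}$ are disjoint. Hence for some $i\le t$, at most $2D_G(1)N/t\le\eps N/4$ edges meet $Y_i\setminus Y_{i+1}$.

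Apply Lemma \ref{closure} with $Y=Y_{i+1}$ and $r=K_i$. Discard the components of $H-Y_i$ that meet $Z$. The neighbourhood in $Y$ of any other component is a clique of the graph $F$ from that proof. Group components with the same neighbourhood in $Y$ into bundles of between $Q_i$ and $Q_i+K_i$ vertices, leaving over fewer than $Q_i$ vertices for each neighbourhood. The number of vertices in no bundle is at most
$$|Y_i|+2K_i^2D_i|Y|+(4^{D_i}|Y|+1)Q_i\le N/2 .$$
So some bundle $B$ sends at most $\eps|B|/2$ edges to $Y_i\setminus Y$. It also has at most $2D_i+1\le\eps|B|/2$ neighbours in $Y$. Let $U$ consist of $B$ and its neighbours. Then $|\partial_H(U)|\le\eps|U|$ and $|U|\le2(Q_i+K_i)$.
\end{proof}

\section{Local Hyperfiniteness implies Random Partitions}
In this section we prove Theorem \ref{quant}, keeping its notation and hypotheses. Put
$$\eps=\sqrt{2\log(1/\delta)/n},\quad p=2^{-6}n^{-2},\quad M=2^{14}n^4D,\quad \kappa=16M/p=2^{24}n^6D .$$
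We may assume $\eps<1$. Call a set \emph{small} if it lies in the $4n$-neighbourhood of a member of $\cB$.

\begin{propo}\label{core}
Let $H$ be a finite subgraph of $G$ without isolated vertices. Let $c:E(H)\to(0,\infty)$, and put $\pi(x)=\sum_{y}c(xy)$. Then there is a nonempty small set $U\subset V(H)$ such that the edges leaving $U$ have total weight at most $\eps\pi(U)$.
\end{propo}

Suppose that the proposition fails for $H$ and $c$. Normalize $c$ so that $\pi$ is a probability measure. Let $(\omega_t)_{t\in\mathbb Z}$ be the stationary reversible random walk with transition operator $P(x,y)=c(xy)/\pi(x)$.

The plan is as follows. The walk is exponentially unlikely to stay in a small set. On the other hand, it makes long excursions through lighter vertices with polynomial probability. Lemma \ref{closure} will show that many of these excursions join vertices of comparable weight, and a sample of those will form a subgraph that violates hyperfiniteness. Sorting vertices by the scale of their weight is an idea we take from \cite{RWZ}.

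\begin{lemma}\label{decay}
If $U,V\subset V(H)$, $U\in\cB$ and $n\le m\le4n$, then
$$\PP(\omega_0\in U,\ \omega_m\in V)\le\delta\sqrt{\pi(U)\pi(V)} .$$
\end{lemma}
\begin{proof}
This is the usual proof of Cheeger's inequality. Let $B$ be the set of vertices of $H$ within distance $4n$ of $U$. Let $f\ge0$ be supported in $B$. The level sets of $f^2$ are small, so the co-area formula and the Cauchy--Schwarz inequality give, in $\ell^2(\pi)$,
$$\eps\|f\|^2\le\sum_{xy\in E(H)}c(xy)|f(x)^2-f(y)^2|\le\sqrt{\|f\|^4-\langle f,Pf\rangle^2}\,.$$
Since $|\langle f,Pf\rangle|\le\langle|f|,P|f|\rangle$ for every real $f$, the compression $P_B$ of $P$ to $B$ has norm at most $\sqrt{1-\eps^2}\le e^{-\eps^2/2}$. A walk of length $m$ from $U$ stays in $B$. So the probability equals $\langle P_B^m1_U,1_V\rangle$, and $\|P_B\|^m\le e^{-\eps^2n/2}=\delta$.
\end{proof}

Call a walk $(x_0,\dots,x_m)$ an \emph{excursion} if $\pi(x_t)\le\pi(x_0)\le\pi(x_m)$ for all $t<m$.

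\begin{lemma}\label{excursion}
For some $m\in[n,4n]$, the walk $(\omega_0,\dots,\omega_m)$ is an excursion with probability at least $p$.
\end{lemma}
\begin{proof}
Let $a^+$ and $a^-$ be the maxima of $\pi(\omega_t)$ over $0\le t\le2n$ and over $-2n\le t\le0$. Let $A^\pm$ be the event that $a^\pm$ is attained at some time $t$ of its range with $|t|\ge n$. Reversing time on $[0,2n]$ gives $\PP(A^+)\ge1/2$. Given $\omega_0$, the events $A^+$ and $A^-$ are independent and equally likely, so $\PP(A^+\cap A^-)\ge1/4$. By symmetry, with probability at least $1/8$ both occur and $a^-\le a^+$.

In that case choose $i\in[n,2n]$ with $\pi(\omega_{-i})=a^-$. Let $j\in[0,2n]$ be the first nonnegative time with $\pi(\omega_j)\ge a^-$. Then $(\omega_{-i},\dots,\omega_j)$ is an excursion of length between $n$ and $4n$. There are at most $6n^2$ pairs $(i,j)$, so the lemma follows from stationarity.
\end{proof}

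Fix this $m$.

\begin{lemma}\label{window}
There are a set $W\subset V(H)$ of size $N\ge1$ and a random walk segment $\gamma$ of length $m$ in $H$, with both ends in $W$, such that
\begin{enumerate}
\item[(i)] each vertex lies on $\gamma$ with probability at most $\kappa/N$;
\item[(ii)] for every partition of $W$ into members of $\cB$, the ends of $\gamma$ lie in the same part with probability at most $2^{-11}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For integers $j\ge0$ put
\begin{gather*}
A_j=\{x:2^{-j-1}<\pi(x)\le2^{-j}\},\qquad Y_j=\{x:\pi(x)>M2^{-j}\},\\
W_j=\{x:2^{-j-1}<\pi(x)\le M2^{-j}\}.
\end{gather*}
Summing a geometric series for each vertex gives
\begin{equation}\label{sums}
\sum_j2^{-j}|Y_j|\le 2/M,\qquad\sum_j2^{-j}|W_j|\le4 .
\end{equation}
An excursion starting in $A_j$ ends in $W_j$ or in $Y_j$. We call it \emph{near} in the first case and \emph{far} in the second. All its vertices before the last have weight at most $2^{-j}$, so they avoid $Y_j$.

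We first bound the probability that $(\omega_0,\dots,\omega_m)$ is a far excursion. Apply Lemma \ref{closure} to $Y_j$ with $r=4n$. It gives a set $Z_j$ with $|Z_j|\le8nD|Y_j|$ and sets $R_j(a)$. By stationarity and \eqref{sums}, the probability that, for some $j$, the walk is an excursion from $A_j$ meeting $Z_j$ before time $m$ is at most
$$\sum_jm2^{-j}|Z_j|\le64n^2D/M=p/4 .$$
Put $R(a)=R_j(a)$ for $a\in A_j\setminus Z_j$, and $R(a)=\emptyset$ for $a\in A_j\cap Z_j$. Every other far excursion satisfies $\omega_m\in R(\omega_0)$. Let $V_y=\{a:y\in R(a)\}$, so that $\sum_y\pi(V_y)\le2D+1$. By reversibility, Lemma \ref{decay} and Cauchy--Schwarz,
\begin{align*}
\PP(\omega_m\in R(\omega_0))&=\sum_y\PP(\omega_0=y,\ \omega_m\in V_y)\\
&\le\delta\sum_y\sqrt{\pi(y)\pi(V_y)}\le\delta\sqrt{2D+1}\le p/4 .
\end{align*}

So near excursions have probability at least $p/2$. By \eqref{sums}, there is a $j$ with $N=|W_j|\ge1$ such that near excursions from $A_j$ have probability at least $(p/8)2^{-j}N$. Let $W=W_j$, and let $\gamma$ be $(\omega_0,\dots,\omega_m)$ conditioned on being such an excursion.

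Before conditioning, these excursions visit a given vertex with probability at most $(m+M)2^{-j}\le2M2^{-j}$. This gives (i). For a partition as in (ii), Lemma \ref{decay} shows that $\omega_0$ and $\omega_m$ lie in a common part with probability at most $\delta\pi(W)\le\delta M2^{-j}N$. After conditioning this is at most $8\delta M/p\le2^{-11}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $\gamma_1,\dots,\gamma_{4N}$ be independent copies of $\gamma$. For $I\subset\{1,\dots,4N\}$, consider the graph on $W$ in which the ends of each $\gamma_i$, $i\in I$, are joined. Let $\cP_I$ be its partition into components. We show that some outcome has the following two properties.
\begin{enumerate}
\item[(1)] There are no disjoint index sets $I,J$ with $|J|=N$ such that all parts of $\cP_I$ belong to $\cB$ and each $\gamma_j$, $j\in J$, has both ends in one part of $\cP_I$.
\item[(2)] If $h(v)$ is the number of the $\gamma_i$ containing $v$, then $\sum_vh(v)^2\le200n\kappa N$.
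\end{enumerate}
For (1) we use a sample compression argument in the manner of \cite{LW}. For fixed $I$ and $J$, the walks indexed by $J$ are independent of $\cP_I$. So by (ii), property (1) fails with probability at most $3^{4N}2^{-11N}<1/4$. For (2), each walk has at most $5n$ vertices, so (i) gives
$$\mathbb E\sum_vh(v)^2\le4N\cdot5n\,(1+4\kappa)\le100n\kappa N .$$
Hence (2) fails with probability at most $1/2$.

Fix an outcome with both properties. The union $H'$ of the $4N$ walks is a subgraph of $G$ with at most $20nN$ vertices. By hypothesis there is a set $X$ with $|X|\le20n\delta N$ such that all components of $H'-X$ belong to $\cB$. Since $n^2\kappa\delta=2^{-10}$, the number of walks meeting $X$ is at most
$$\sum_{v\in X}h(v)\le\sqrt{20n\delta N\cdot200n\kappa N}<2N .$$
Let $I_0$ index the other walks, so that $|I_0|>2N$. Each part of $\cP_{I_0}$ is a singleton or lies in a component of $H'-X$, and hence belongs to $\cB$. A spanning forest gives $I\subset I_0$ with $|I|<N$ and $\cP_I=\cP_{I_0}$. Any $N$-element set $J\subset I_0\setminus I$ now contradicts (1).
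\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $c$ be any nonnegative weighting of $E(H)$, and discard the edges of weight zero. Repeatedly remove from the remaining graph either an isolated vertex or a set given by Proposition \ref{core}. This partitions $V(H)$ into small sets. Each edge contributes at most twice in total to the quantities $\pi(U)$, so the cut edges have weight at most $2\eps\,c(E(H))$.

As in \cite[Lemma 4.1]{Elek}, we finish by duality. There are finitely many partitions of $V(H)$ into small sets. By the minimax theorem, some probability distribution on them cuts every edge with probability at most $2\eps$.
\end{proof}

\section{Random Partitions imply Property A}
Given a linear order on $V(G)$, let $\Reach_r(x)$ be the set of vertices $u$ that are joined to $x$ by a path of length at most $r$ on which $u$ is the least vertex. We use the following theorem on weak colouring numbers (see \cite{Zhu,NO}, and \cite{GKRSS} for explicit bounds).

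\medskip
\noindent$(*)$ \emph{For every function $f:\N\to\N$ and every $r$ there is a $w$ such that each finite graph $G$ with $D_G\le f$ has a linear order with $|\Reach_r(x)|\le w$ for all $x$.}
\medskip

\noindent By compactness, $(*)$ holds for countable graphs as well.

\begin{propo}\label{toA}
Let $D_G(r)<\infty$ for all $r$. Suppose that for every $\eps>0$ there is an $S$ such that each finite subgraph of $G$ has a random partition into sets of diameter at most $S$ that cuts each of its edges with probability at most $\eps$. Then $G$ has Property A.
\end{propo}
\begin{proof}
Fix $\eps$ and an integer $S$ as above, and take an order with $|\Reach_{2S}(x)|\le w$. For each nonempty finite set $C$ of diameter at most $S$, fix geodesics from one point of $C$ to all points of $C$. Let $u(C)$ be the least vertex on these geodesics. Then $u(C)\in\Reach_{2S}(x)$ for every $x\in C$.

For a finite subgraph $H$ and $x\in V(H)$, let $\xi^H_x$ be the law of $u(C)$, where $C$ is the random part containing $x$. Then $\|\xi^H_x-\xi^H_y\|_1\le2\eps$ for $xy\in E(H)$. Exhaust $G$ by finite subgraphs and pass to a diagonal subsequence. The limit is a $(2\eps,2S)$-map $\xi$ in which every $\xi_x$ has at most $w$ atoms.

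Take $Q\ge w/\eps$ and put $A_x=\{(z,i):1\le i\le Q\xi_x(z)\}$. Then $|A_x|\ge(1-\eps)Q$, and $|A_x\triangle A_y|\le(2R+2)\eps Q$ whenever $d(x,y)\le R$. As $\eps$ is arbitrary, $G$ has Property A.
\end{proof}

For the other direction we use the standard level set argument, as in \cite[Section 3]{ULA}.

\begin{lemma}\label{level}
If $G$ has an $(\eps,S)$-map and $H$ is a finite subgraph, then some nonempty $U\subset V(H)$, contained in a ball of radius $S$, is left by at most $\eps|U|\,|E(H)|/|V(H)|$ edges of $H$.
\end{lemma}
\begin{proof}
Put $U_{z,t}=\{x\in V(H):\xi_x(z)>t\}\subset B(z,S)$. Sum over $z$ and integrate over $t>0$. The sizes $|U_{z,t}|$ add up to $|V(H)|$, while the numbers of edges leaving $U_{z,t}$ add up to at most $\eps|E(H)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $D_G$ is nondecreasing, so under the hypothesis it is finite everywhere. If $G$ has Property A, then Lemma \ref{level} and the bound $|E(H)|\le D_G(1)|V(H)|$ show that $G$ is weakly uniformly locally amenable.

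Conversely, let $G$ be weakly uniformly locally amenable, and let $\eps>0$. By the growth condition there is an $n$ such that $\delta=2^{-34}n^{-8}D_G(8n)^{-1}$ satisfies $8\log(1/\delta)\le\eps^2n$. By Lemma \ref{peel}, $G$ is $(\delta,\cB)$-hyperfinite, where $\cB$ consists of the sets of diameter at most some $K$. Theorem \ref{quant} gives the hypothesis of Proposition \ref{toA} with $S=K+8n$.
\end{proof}

\section{Exponential expansion does not suffice}
We now prove Theorem \ref{sharp}. Graphs of large girth and minimum degree three fail Property A \cite{Wil}. We modify them so that this failure survives, but can be detected only with very unequal weights.

Fix an integer $s\ge 1$ with $2^{1/s}\le b$. For $g\ge3$, take a finite connected cubic graph of girth at least $g$, and replace each edge by a path of length $s$. Call the result $L_1$, and number its vertices $1,\dots,k$. Since free groups are residually finite, there is a tower of finite connected covering graphs
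$$L_1\leftarrow L_2\leftarrow\dots\leftarrow L_k,\qquad\operatorname{girth}(L_{j+1})>g|V(L_j)| .$$
The \emph{label} of a vertex of $L_j$ is its image in $L_1$. Let $V_j$ be the set of vertices of $L_j$ with label $j$.

Define a graph $G_g$ on the disjoint union $V_1\cup\dots\cup V_k$ as follows. For $i<j$, join $x\in V_j$ to $y\in V_i$ if some neighbour of $x$ in $L_j$ projects to $y$. There are two kinds of natural graph homomorphisms.
\begin{itemize}
\item The map $q:L_k\to G_g$ sends a vertex of label $j$ to its image in $L_j$. It is onto, so $G_g$ is connected.
\item Let $G_{\ge j}$ be the subgraph induced on $V_j\cup\dots\cup V_k$. The covering maps define $\phi_j:G_{\ge j}\to L_j$, which is the identity on $V_j$.
\end{itemize}
Finally, choose a vertex $v_g$ in each $G_g$. Let $G$ be the disjoint union of the graphs $G_g$, together with the edges $v_gv_{g+1}$. It is connected and locally finite.

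\begin{lemma}\label{exA}
$D_G(r)=O(b^r)$.
\end{lemma}
\begin{proof}
Balls of radius $r$ in all the graphs $L_j$ have at most $\beta(r)=O(2^{r/s})$ vertices. Consider an $r$-subdivision of $F$ in $G_g$, and let $v$ be a branch vertex with the largest label $j$. Follow each path from $v$ to the first subsequent vertex $u$ of label at most $j$. Different paths give different vertices $u$.

The part of the path before $u$ lies in $G_{\ge j}$. Applying $\phi_j$, we see that $u$ is the projection to $L_i$ of a vertex of label $i\le j$ in the $r$-ball about $v$ in $L_j$. So $v$ has degree at most $\beta(r)$ in $F$. The same applies to subgraphs of $F$, and hence $|E(F)|\le\beta(r)|V(F)|$.

For a subdivision in $G$, each $2$-connected block of $F$ is subdivided inside a single $G_g$. Summing over the blocks gives $D_G(r)\le2\beta(r)$.
\end{proof}

\begin{lemma}\label{exB}
$G$ is locally hyperfinite.
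\end{lemma}
\begin{proof}
Fix an integer $\ell\ge2$. First let $H$ be an $N$-vertex subgraph of $G_g$, where $g\ge2\ell+2$. Let $j$ be minimal with $N\le g|V(L_j)|$. It exists because $q$ is onto. We delete vertices in four steps, at most $N/\ell$ in each.

\emph{Step 1.} Delete the vertices of label less than $j$. If $j>1$, there are at most $|V(L_{j-1})|<N/g$ of them. Set aside the resulting components with at most $\ell$ vertices.

\emph{Step 2.} Distinct vertices of $L_j$ with the same label are at distance at least $g$. By means of $\phi_j$, distinct vertices of $V_j$ are therefore at distance at least $g$ in $G_{\ge j}$. So the $\ell$-balls about them in the remaining graph are disjoint, and each has more than $\ell$ vertices. Delete the remaining vertices of $V_j$. If $j=k$, nothing is left.

\emph{Step 3.} What remains lies in $G_{\ge j+1}$. Its image under $\phi_{j+1}$ has at most $N<\operatorname{girth}(L_{j+1})$ vertices, so it is a forest. Root the trees of this forest. Delete the vertices whose image has depth in a fixed residue class modulo $\ell$, choosing the class that costs least.

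\emph{Step 4.} Let $C$ be a remaining component. Its image under $\phi_{j+1}$ is a tree of height less than $\ell$. So the labels occurring in $C$ lie in an $\ell$-ball $T$ of $L_1$, and there are at most $h=3^\ell$ of them. The ball $T$ induces a tree. Let $C'$ be a connected subgraph of $C$ with least label $i$. Then $\phi_i(C')$ lies in a single lift of $T$ to $L_i$, so $C'$ has exactly one vertex of label $i$.

Make the vertex of least label the root of $C$, and proceed recursively in the components left after its removal. This arranges $V(C)$ in a rooted tree with at most $h$ levels, in which every edge of $C$ joins a vertex to an ancestor. Take a lowest vertex whose subtree has more than $h\ell$ vertices. Delete it and its ancestors, set aside the subtrees of its children, and repeat in the remaining forest. This deletes at most $|V(C)|/\ell$ vertices and leaves components of size at most $h\ell$.

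The finitely many graphs $G_g$ with $g<2\ell+2$ have bounded size and need no deletions. Now let $H$ be any finite subgraph of $G$, and treat each $H\cap G_g$ as above. In addition, delete $v_g$ whenever $H$ has more than $\ell$ vertices in $G_g$, and whenever $g$ lies in the cheapest residue class modulo $\ell$. A component meeting several $G_g$ then has at most $\ell^2$ vertices. In total at most $6|V(H)|/\ell$ vertices are deleted.
\end{proof}

\begin{lemma}\label{exC}
$G$ does not have Property A.
\end{lemma}
\begin{proof}
Suppose that $\xi$ is an $(\eps,S)$-map on $G$ with $\eps=1/(4s)$ and $S$ an integer. Take $g>2S+1$ and the corresponding tower. Let $\psi:V(G)\to V(L_1)$ send each vertex of $G_g$ to its label, and every other vertex to the label of $v_g$. This map does not increase distances.

For $i\in V(L_1)$, let $\eta_i$ be the average of $\psi_*\xi_{q(x)}$ over the vertices $x$ of $L_k$ with label $i$. The edges of $L_k$ above an edge of $L_1$ form a perfect matching between two fibres. Hence $\eta$ is an $(\eps,S)$-map on $L_1$. By Lemma \ref{level}, some nonempty set $U$ in an $S$-ball of $L_1$ is left by at most $3\eps|U|/2$ edges.

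The set $U$ induces a forest. A component of this forest containing $t$ vertices of degree three in $L_1$ has at most $(2t+1)s$ vertices and is left by $t+2$ edges. So at least $|U|/(2s)$ edges leave $U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The first assertion follows from Lemmas \ref{exA}--\ref{exC} and Proposition \ref{converse}.

Let $X\subset V(G)$ have bounded geometry, and fix $R\ge 1$. Let $G'$ be the subgraph consisting of $X$ and one geodesic for each pair of points of $X$ at distance at most $R$. The ends of the geodesics through a given vertex lie in a subset of $X$ of diameter at most $2R$. So $G'$ has bounded degree. It is uniformly locally amenable, and hence has Property A.

Take an $(\eps/R,S)$-map on $G'$, and push its measures forward along a nearest point map to $X$. For $x\in X$ this gives probability measures on $X\cap B(x,S+R)$, which differ by at most $\eps$ at points at distance at most $R$. For spaces of bounded geometry this is equivalent to Property A \cite[Lemma 3.5]{HR}.
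\end{proof}

\section{A remark on a conjecture of Dvo\v{r}\'ak}
\begin{proof}[Proof of Corollary \ref{cor}]
All constants below depend only on $\cC$ and, in (b), on $t$.

(a) By \cite{DN}, $D_G(r)$ is bounded by one polynomial in $r$ for all $G\in\cC$. By recursive separation, as in \cite{LT}, deleting a $\delta$-fraction of the vertices of a member of $\cC$ leaves components of size $K=\delta^{-O(1)}$ for $\delta\le1/2$. Apply Theorem \ref{quant} with $n=O(\eps^{-2}\log(1/\eps))$, taking $\cB$ to be the sets of diameter at most $K$. Then $1/\delta$ and the diameter bound $K+8n$ are polynomial in $1/\eps$. Proposition \ref{toA} gives the second assertion.

(b) Let $D$ bound $D_G(1)$ on $\cC$. Let the integer $S$ bound the diameters in (a) for $\eps=1/(2Dt)$. Given $G\in\cC$ with $N$ vertices, use $(*)$ to order it so that $|\Reach_S(x)|\le w$. Let $Z$ be the set of vertices that lie in $\Reach_S(x)$ for more than $N/(2w)$ vertices $x$. Then $|Z|\le2w^2$.

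Suppose that $y$ is within distance $S$ of $x$ in $G-Z$. The least vertex on a shortest path between them in $G-Z$ lies in $(\Reach_S(x)\cap\Reach_S(y))\setminus Z$. Therefore every $S$-ball of $G-Z$ has at most $N/2$ vertices.

Apply (a) to the graph $G-Z$. Every part then has at most $N/2$ vertices. Orient $G-Z$ with outdegrees at most $2D$, and let $X$ be the set of tails of the cut edges. Then $X\cup Z$ is a balanced separator of $G$. Each vertex lies in $X$ with probability at most $1/t$, so some outcome has $\rho(X)\le\rho(V(G))/t$.
\end{proof}

\end{document}
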